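# Kinetic theory of weak Hamiltonian chaos and the logarithmic failure of the ε² law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest Lyapunov exponent $\lambda_1$ of a chain with an even anharmonic potential is believed to vanish as the square of the energy per particle $\varepsilon$. The main analytic support for this law is the formula of Casetti, Clementi and Pettini, which needs an isotropy assumption and an estimated correlation time. Here the instability rate is derived from the tangent dynamics without either ingredient. Forward scattering converts energy perturbations of the phonons into phase perturbations, and umklapp collisions convert them back. For $N$ particles and anharmonicity $g\propto\varepsilon$, the resulting rate is
$$\lambda\simeq g^2\,(C\sqrt L+C_0),\qquad L=\ln\min\{1/|g|,\,N|g|\}.$$
Both constants follow from an explicit eigenvalue problem, and $3.4<C<4.1$. Thus $\lambda_1/\varepsilon^2$ has no finite limit. For coupled rotators $\lambda$ is identified with $\lambda_1$. For the Fermi-Pasta-Ulam $\beta$-model it is the growth rate of extended perturbations, a lower bound on $\lambda_1$, and it accounts qualitatively for a reported slow dependence on $N$. The derivation is asymptotic and uses the random-phase hypothesis of phonon kinetics; it is not a mathematical proof.

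## I. Introduction

How long the motion of a many-body system can be predicted is decided by the growth of an infinitesimal separation $\xi(t)$ between two trajectories, that is, by
$$\lambda_1=\lim_{t\to\infty}\frac1t\ln\frac{\|\xi(t)\|}{\|\xi(0)\|}.\tag{1}$$
This number is easy to measure in simulations and hard to calculate.

Casetti, Clementi and Pettini [1], extending Ref. [2], replaced the equation for $\xi$ by one oscillator with a randomly modulated frequency. They took the mean $\Omega_0$ and variance $\sigma^2$ of the squared frequency from the Ricci curvature, and estimated its correlation time $\tau_c$ geometrically. At low energy their formula reduces to $\sigma^2\tau_c/2\Omega_0$. For both the Fermi-Pasta-Ulam (FPU) $\beta$-model and the chain of rotators, $\Omega_0=2$, $\sigma^2=36g^2$ and $\tau_c=\pi/4\sqrt2$, with $g$ defined below. Hence
$$\lambda_{\rm CCP}=\frac{9\pi}{4\sqrt2}\,g^2\approx5.0\,g^2 .\tag{2}$$
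This agreed with simulations [1,3]. Later approaches include a modulational estimate [4] and a cumulant expansion [5].

Three difficulties remain: *i)* the time $\tau_c$ is not derived; *ii)* as Benettin, Pasquali and Ponno observed [6], the method also gives $\lambda_1\propto\varepsilon^2$ for the integrable Toda chain; *iii)* the same authors found a residual, roughly logarithmic dependence on $N$ in the $\beta$-model, which Eq. (2) does not contain.

We draw on two other lines of work. In weakly coupled field theories, the growth of perturbations obeys a single Boltzmann-like equation [7]. In nearly integrable systems, chaos arises from the combination of shear and noise [8], an idea applied to the FPU chain by Goldfriend [9]. In one dimension the single equation is inadequate, because its forward-scattering term diverges. Singularities of this kind are known in wave kinetics [10], and they cancel in the ordinary phonon collision operator [11,12].

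The new contribution is a pair of kinetic equations that keeps phase and energy perturbations apart. It yields the first two terms of the low-energy expansion of the instability rate, with no adjustable parameter, and shows that Eq. (2) misses a factor $\sqrt L$.

Section II describes the chain and states the statistical hypothesis. Section III derives the kinetic equations and the formula. Section IV applies it to the two models, and Sec. V contains some final remarks. The neglected terms are estimated in Appendix A, and the constant $C$ is bounded in Appendix B.

## II. Weakly anharmonic chains

Consider a ring of $N$ unit masses with stretches $r_j$ and an even nearest-neighbor potential $V(r)=r^2/2+\mu r^4/4+O(r^6)$. We measure the stretches in units of $\sqrt\varepsilon$ and put $g=\mu\varepsilon$. The temperature is then $1+O(g)$, and
$$\ddot r_j=\Delta(r_j+gr_j^3)+O(g^2),\tag{3}$$
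where $\Delta$ is the lattice Laplacian. We let $g\to0$ with $N|g|\to\infty$, keeping $N$ below some fixed power of $1/|g|$.

Introduce normal modes by $r_j=(2N)^{-1/2}\sum_k(a_ke^{ikj}+\text{c.c.})$, with $0<k<2\pi$. The energy of a mode is $|a_k|^2$, and
$$\omega_k=2\sin\frac k2,\qquad v_k=\frac{d\omega_k}{dk}=\cos\frac k2,\qquad \frac{dv_k}{dk}=-\frac{\omega_k}4 .$$
The terms that change the number of phonons have no nontrivial resonances [13]. Dropping them gives
$$\dot a_1=-i\omega_1a_1-i\,\frac{3g\omega_1}{4N}\sum_{k_2,k_3}\bar a_2a_3a_4,\qquad k_4=k_1+k_2-k_3\ \ ({\rm mod}\ 2\pi).\tag{4}$$
The mean of the interaction multiplies all frequencies by $1+3g/2$. This does not affect the resonances, and we subtract it.

Let $\Omega=\omega_1+\omega_2-\omega_3-\omega_4$. There are two kinds of quartets.

*Normal* quartets conserve the wave number exactly. With $p=k_1-k_3$ and $q=k_1-k_4$,
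$$\Omega=-8\sin\frac{k_1+k_2}4\,\sin\frac p4\,\sin\frac q4 .\tag{5}$$
They are resonant only on the lines $p=0$ and $q=0$, which describe forward scattering.

*Umklapp* quartets change the wave number by $\pm2\pi$. Let $d\sigma=\delta(\Omega)\,dk_2dk_3$, restricted to them. It is shown in Ref. [12], whose frequencies are half of ours, that exactly one $k_2$ is resonant for given $k_1,k_3$, and that
$$d\sigma=\frac{dk_3}{\sqrt F},\qquad F=\Big(\cos\frac{k_1}2+\cos\frac{k_3}2\Big)^2+4\sin\frac{k_1}2\sin\frac{k_3}2 .\tag{6}$$
We write $\rho(k_1)=\int d\sigma$. The measure $dk_1d\sigma$ is invariant under $1\leftrightarrow2$, under $3\leftrightarrow4$, and under $(12)\leftrightarrow(34)$.

Our statistical input is the usual hypothesis of phonon kinetics:

> **(H)** To leading order the $a_k$ are independent complex Gaussians with $\langle|a_k|^2\rangle=1$. The fluctuations that enter a new encounter are uncorrelated with the perturbations accumulated in earlier encounters, so that rates are given by the golden rule.

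We do not assume that the separation $\delta a_k$ is independent of $a_k$. Their correlation is the essential effect.

## III. Kinetic description of dynamical instability

### A. Two variances

Let $\tau=1/\lambda$ be the Lyapunov time, to be found self-consistently, and put $b=\tau^{-1/2}$. A wave packet of spectral width $b$ and length $1/b$ keeps its shape for a time $\tau$. We call such a region of the position–wave-number plane a *cell*.

The size of the separation is measured by
$$X_k=\langle|\delta a_k|^2\rangle .$$
We also need the part of it that changes the local energies. The Fourier components of the energy density carried by wave number $k$ are $E_k(p)=\bar a_{k-p}a_k$. For a window $I$ of wave numbers of width $w\gg b$, and for $0<|p|\lesssim1/(w\tau)$, define $e_k$ by
$$\Big\langle\Big|\sum_{k\in I}\delta E_k(p)\Big|^2\Big\rangle=2\sum_{k\in I}e_k .\tag{7}$$
If $\delta a$ is independent of $a$, then $e=X$. If $\delta a$ is a slowly varying phase rotation of $a$, then $e=0$.

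The small parameter will be $L^{-1/2}$. We shall find
$$g^2\tau\sim L^{-1/2},\qquad e/X\sim L^{-1/2},\tag{8}$$
and we use these orders when estimating errors.

### B. Forward scattering

Consider first the normal quartets with $|p|<b<|q|$, together with those obtained by exchanging $p$ and $q$. The cutoffs are understood to be smooth; their shape changes $L$ only by $O(1)$. These quartets turn Eq. (4) into $\dot a=-i(\omega+U)a$, where
$$(Ua)_k=\sum_{|p|<b}U_k(p)\,a_{k-p},\qquad U_k(p)=\frac{3g\omega_k}{2N}\sum_{|k'-k|>b}E_{k'}(p).\tag{9}$$
The tangent equation is $\delta\dot a=-i(\omega+U)\delta a-i\,\delta U a$. Substitution shows that its exact solution is
$$\delta a=\zeta-i\phi a,\qquad \dot\zeta=-i(\omega+U)\zeta,\qquad \dot\phi+i[\omega+U,\phi]=\delta U,\tag{10}$$
where $\phi$ is a matrix of the same form as $U$, vanishing initially.

The part $\zeta$ is carried by the same propagator as $a$. This propagator is unitary for the weight $1/\omega_k$, which is practically constant over the transfers involved. It therefore changes neither $X$ nor $e$. Everything new is contained in the phase $\phi$.

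The commutator $[U,\phi]$ is negligible (Appendix A), so
$$\phi_k(p,t)=\int_0^tdt'\,e^{-ipv_k(t-t')}\,\delta U_k(p,t').$$
The two factors of $E_{k'}(p)$ see the same field $U$, which cancels in their product. Hence $\delta E_{k'}(p)$ oscillates as $e^{-ipv_{k'}t}$. Take $t$ to be a small fixed fraction of $\tau$, and put $u=v_k-v_{k'}$. Equation (7) gives
$$\langle|\phi_k(p)|^2\rangle=\Big(\frac{3g\omega_k}{2N}\Big)^2\sum_{k'}2e_{k'}\,\frac{4\sin^2(put/2)}{(pu)^2}.\tag{11}$$

The increase of $X_k$ is the sum of Eq. (11) over $p=2\pi m/N$. The term $p=0$ needs separate treatment. Apart from the narrow excluded window, $\delta U_k(0)$ is proportional to the variation of the total energy. This vanishes for a separation tangent to the energy surface.

For the other terms we use $\sum_{m\ne0}m^{-2}\sin^2m\theta=\theta(\pi-\theta)$, valid for $0\le\theta\le\pi$. It gives
$$\sum_{p\neq0}\frac{4\sin^2(put/2)}{(pu)^2}=\frac{Nt}{|u|}\Big(1-\frac{|u|t}N\Big)\qquad(|u|t\le N).\tag{12}$$
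For $|u|t>N$ the sum stays below $N^2/4u^2$. The terms with $|p|>b$, which should have been omitted, contribute $O(N/bu^2)$.

The leading term $Nt/|u|$ is linear in $t$, because each partner packet is crossed only once. Successive increments of the phase are therefore uncorrelated, and $e$ may be allowed to depend on time. With $|u|\simeq\omega_k|q|/4$ and $q=k-k'$,
$$\dot X_k\big|_{\rm forward}=\frac{9g^2\omega_k^2}{2}\int\frac{dk'}{2\pi}\,\frac{e_{k'}}{|v_k-v_{k'}|},\qquad b<|q|<\min\{1,N/\tau\}.$$
The integral is dominated by its logarithm. All the corrections listed around Eq. (12) integrate to $O(g^2e)$, without a logarithm. Thus
$$\dot X_k\big|_{\rm forward}=D_ke_k,\qquad D_k=\frac{18}{\pi}\,g^2L\,\omega_k,\tag{13}$$
where $L=\ln\min\{\sqrt\tau,\,N/\sqrt\tau\}$. By Eq. (8), we may replace this by
$$L=\ln\min\{1/|g|,\ N|g|\}\tag{14}$$
with an error $O(\ln L)$.

There is no corresponding term in $\dot e$. Normal quartets conserve the energy of a window apart from a flux through its boundary. The phase $\phi$ is also nearly constant over a cell, so it hardly alters that flux. Appendix A makes this quantitative and treats the remaining normal quartets.

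### C. Umklapp collisions

Let $f_1$ be the umklapp part of the sum in Eq. (4). Each mode belongs to about $N^2\lambda\gg1$ quartets with $|\Omega|<\lambda$, so the sum may be replaced by an integral. By (H), $f_1$ acts as a white noise of intensity
$$\Gamma_1=2\Big(\frac{3g\omega_1}{4N}\Big)^2\Big(\frac N{2\pi}\Big)^2\,2\pi\int d\sigma=\frac{9g^2}{16\pi}\,\omega_1^2\,\rho(k_1).\tag{15}$$
Stationarity of $\langle|a_1|^2\rangle=1$ fixes the accompanying damping:
$$\dot a_1\big|_{\rm umklapp}=-\tfrac12\Gamma_1a_1+f_1 .$$
After rescaling, Eq. (15) coincides with the relaxation rate of Ref. [12].

The variation $\delta f_1$ is a sum of three terms, one for each factor in $\bar a_2a_3a_4$. Their cross correlations are of relative order $1/L$ (Appendix A). Define
$$(SX)(k_1)=\frac{9g^2}{16\pi}\,\omega_1^2\int d\sigma\,(X_1+X_2+X_3+X_4).\tag{16}$$
The intensity of $\delta f$ is then $SX-\Gamma X$. Adding the loss $-\Gamma X$ due to damping, we obtain
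$$\dot X\big|_{\rm umklapp}=SX-2\Gamma X .$$

Next, $\delta E_k(p)$ is damped at the rate $\Gamma_k$ and driven by
$$\delta\bar a_{k-p}f_k+\bar f_{k-p}\delta a_k+\bar a_{k-p}\delta f_k+\delta\bar f_{k-p}a_k .$$
The intensity of this noise is $2\Gamma X+2(SX-\Gamma X)=2SX$. From Eq. (7),
$$\dot e\big|_{\rm umklapp}=SX-2\Gamma e .$$
Note that this source contains the whole of $X$, including its phase part. The four waves of an umklapp quartet have unrelated phase perturbations, so the collision turns them into a perturbation of the energy exchanged.

### D. An analytic formula for the instability rate

Adding the two processes gives the closed system
$$\boxed{\ \dot X=SX-2\Gamma X+De,\qquad \dot e=SX-2\Gamma e\ }\tag{17}$$
Each equation holds up to terms of relative order $(\ln L)/L$.

Two limits provide checks. For $D=0$, the first equation is the classical counterpart of the kinetic equation of Ref. [7]. For $S=\Gamma=0$, $e$ is constant and $X$ grows only linearly. This is as it should be: in a narrow band, the normal quartets reduce to the integrable nonlinear Schrödinger equation. The tempting closure $e=X$ would wrongly give that equation an exponent of order $g^2L$.

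Look for solutions proportional to $e^{2\lambda t}$, and put $z_k=2\lambda+2\Gamma_k$. Then $ze=SX$ and $zX=SX+De$, so that
$$SX=\frac{z^2}{z+D}\,X .\tag{18}$$
By the symmetry of $dk_1d\sigma$,
$$\int dk\,\frac{X\,SX}{\omega^2}=\frac{9g^2}{16\pi}\,Q[X],\qquad Q[X]=\frac14\int dk_1d\sigma\,(X_1+X_2+X_3+X_4)^2 .$$
The system (17) preserves positivity, so its fastest mode has a real rate. That rate is determined by
$$\sup_X\ \frac{(9g^2/16\pi)\,Q[X]}{\displaystyle\int dk\,\frac{X^2}{\omega^2}\,\frac{z^2}{z+D}}=1 .\tag{19}$$
The left side decreases strictly with $\lambda$ and tends to zero. At $\lambda=0$ it exceeds 1 when $L$ is large. Hence there is exactly one positive root.

#### 1. Expansion at large $L$

For $\Gamma\ll\lambda\ll D$,
$$\frac{z^2}{z+D}=\frac{4\lambda^2}{D}\Big(1+\frac{2\Gamma}{\lambda}-\frac{2\lambda}{D}+\dots\Big).\tag{20}$$
To leading order, Eq. (18) becomes $4\lambda^2X=DSX$. Its solution is governed by the largest eigenvalue $\kappa$ of a problem that contains no parameter:
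$$\omega_1^3\int d\sigma\,(\psi_1+\psi_2+\psi_3+\psi_4)=\kappa\,\psi_1,\qquad \kappa=\sup_X\frac{Q[X]}{\int dk\,X^2/\omega^3}.\tag{21}$$
Appendix B shows that $\kappa$ is a simple, isolated eigenvalue and that $45.2<\kappa\le64$. The leading rate is given by
$$\lambda_*^2=\frac14\cdot\frac{18}\pi\cdot\frac9{16\pi}\,\kappa\,g^4L .$$

Let $\langle\cdot\rangle_\psi$ denote the average over $k$ with normalized weight $\psi^2/\omega^3$. This weight vanishes as $\omega^3$ at the band edges, so the breakdown of Eq. (20) there is harmless. Inserting Eq. (20) in Eq. (19) gives, to first order,
$$\lambda=\lambda_*-\langle\Gamma\rangle_\psi+\lambda_*^2\langle1/D\rangle_\psi .$$
The final result is
$$\boxed{\ \lambda=g^2\Big[C\sqrt L+C_0+O\Big(\frac{\ln L}{\sqrt L}\Big)\Big]\ }\tag{22}$$
with
$$C=\frac{9\sqrt\kappa}{4\sqrt2\,\pi},\qquad C_0=\frac9{16\pi}\Big\langle\frac{\kappa}{4\omega}-\omega^2\rho\Big\rangle_\psi .\tag{23}$$
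The bounds on $\kappa$ give $3.4<C<4.1$. Since $e/X=z/(z+D)$, the solution confirms the orders assumed in Eq. (8).

#### 2. Mean square growth and typical growth

Equation (22) is the growth rate of a mean square, whereas Eq. (1) concerns a typical trajectory. We must check that the two agree.

By Appendix A, each of the $O(L)$ octaves of $p$ carries a fraction $O(1/L)$ of $X$. The octave $p$ is correlated over a length $1/|p|$ and over a range $1/(|p|\tau)$ of wave numbers. A segment of length $\min\{N,\tau\}$ thus contains about $n_p=p^2\tau\min\{N,\tau\}$ independent domains. This number is at least of order one, and it grows geometrically from one octave to the next.

The growth factor $Z$ of the squared norm over a time $\tau$ therefore has relative variance of order $L^{-2}\sum n_p^{-1}=O(L^{-2})$. Products of different octaves contribute at the same order. It follows that $\ln\langle Z\rangle-\langle\ln Z\rangle=O(L^{-2})$, which is within the error of Eq. (22). For a longer chain, the typical rate lies between that of one segment and the mean square rate.

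#### 3. Rare hot packets

Hypothesis (H) describes typical regions of the chain, where the unstable mode (22) lives. Rare, locally nonlinear packets can add faster modes. We assess them by scaling estimates.

Near a carrier wave number, in the comoving frame, Eq. (4) reduces to
$$i\partial_tA=\frac\omega8\,\partial_x^2A+\frac{3g\omega}4\,|A|^2A .$$
A packet of energy density $|A|^2\sim|g|\nu^2$ has a nonlinear rate $g^2\nu^2$. It can compete with Eq. (22) only if $\nu\gg1$.

For $g<0$ the equation is defocusing, and the packet expands with velocity of order $|g|\nu$. To survive for a time $t$, it needs a length $|g|\nu t$ and hence an energy of order $g^2\nu^3t$. Its Gibbs weight is $\exp(-c\,g^2\nu^3t)$, whereas its amplification is at most $\exp(c'g^2\nu^2t)$. For $\nu\gg1$ such packets do not affect even the mean square, and we identify $\lambda_1=\lambda$.

For $g>0$ the packet can form a soliton with energy of order $\nu$ and lifetime $1/\Gamma$. Its shear is of order $g^2\nu$, and so is the diffusion constant of its energy. The mechanism of Ref. [8] then gives a local rate $[(g^2\nu)^2\,g^2\nu]^{1/3}=g^2\nu$. The amplification $e^{c\nu}$ competes with the weight $e^{-\nu}$, so solitons cannot be dismissed. In this case we claim only $\lambda_1\ge\lambda$.

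## IV. Applications

### A. The FPU β-model

Here $V=r^2/2+\mu r^4/4$ and $g=\mu\varepsilon>0$. Equations (2) and (22) give, to leading order,
$$\frac{\lambda_1}{\lambda_{\rm CCP}}\ \ge\ \frac{\lambda}{\lambda_{\rm CCP}}\simeq\frac{\sqrt{\kappa L}}{\pi^2}>0.68\,\sqrt L .\tag{24}$$
For $N\gg g^{-2}$ the right side diverges as $\sqrt{\ln(1/\mu\varepsilon)}$. The $\varepsilon^2$ law is therefore not the asymptotic law, whatever the role of the solitons.

#### Comparison with published numerical results

The success of Eq. (2) is easy to understand. Equation (14) implies $L\le\frac12\ln N$, so $L<4.6$ even at $N=8192$, the largest size used for this model in Ref. [6].

The trial function of Appendix B gives the estimate
$$\lambda\approx g^2\,(3.4\sqrt L-1.1).$$
This equals the value (2) at $L\approx3.2$. Thus the present theory gives the observed order of magnitude without a correlation time. At such values of $L$ its corrections are not small, and the comparison is only semiquantitative.

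Equation (22) also distinguishes two regimes, which at leading order are as follows.

| Range of $N$ | $\lambda/g^2$ | $\partial\ln\lambda/\partial\ln\varepsilon$ at fixed $N$ |
|---|---|---|
| $g^{-1}\ll N\ll g^{-2}$ | $C\sqrt{\ln(Ng)}$ | $2+1/(2L)$ |
| $N\gg g^{-2}$ | $C\sqrt{\ln(1/g)}$ | $2-1/(2L)$ |

In the first regime the rate grows very slowly with $N$, and the apparent exponent approaches 2 from above. Reference [6], which uses fixed ends, reports an approximately logarithmic dependence on $N$ and an exponent that appears to tend to 2, being 2.05 at $N=8192$. Both observations agree qualitatively with this regime.

The second regime is a new prediction. The rate of the extended mode stops growing with $N$ near $N\sim g^{-2}$, and its apparent exponent then falls below 2.

### B. A chain of coupled rotators

For $V=J(1-\cos r)$, we measure energy in units of $J$ and time in units of $J^{-1/2}$. Then $g=-\varepsilon/6J$ is negative, and the sextic term contributes only to rates of order $g^4$. The hot packets are harmless, so
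$$\lambda_1\simeq\sqrt J\,\Big(\frac{\varepsilon}{6J}\Big)^2\big(C\sqrt L+C_0\big),\qquad L=\ln\min\Big\{\frac J\varepsilon,\frac{N\varepsilon}J\Big\},\tag{25}$$
with the same constants (23).

This replaces the low-energy prediction of Ref. [1]. The empirical correction introduced there for negative curvatures is exponentially small in this limit and does not alter the comparison.

## V. Concluding remarks

Weak chaos in these chains is a cycle of two steps. Forward scattering turns energy perturbations into phase perturbations at a rate of order $g^2L$. Umklapp collisions turn them back at a rate of order $g^2$. The instability rate is the geometric mean of the two, and it vanishes at this order if either step is absent. The curvature variance of Ref. [1] captures the common factor $g^2$, but it cannot distinguish the two steps.

The result has definite limits. It concerns low energies and even potentials. It rests on hypothesis (H); to our knowledge, rigorous derivations of FPU kinetics do not yet reach the times needed here [14]. For the FPU chain, we have not determined whether solitons eventually raise $\lambda_1$ above Eq. (22). The bounds on $\kappa$ are rigorous, and no new simulations are reported.

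A direct test would be to compute $\lambda_1/\varepsilon^2$ for the rotators at two values of $\varepsilon$, with $N$ extending beyond $g^{-2}$.

## Appendix A: The neglected terms

All the estimates follow from one property of the phase. At $t\sim\tau$, Eq. (11) gives
$$\langle|\phi_k(p)|^2\rangle\sim\frac{g^2e}N\int dq\,\min\{\tau^2,(pq)^{-2}\}\sim\frac{g^2e\,\tau}{N|p|}$$
for $1/\min\{N,\tau\}<|p|<b$. Each octave of $p$ therefore carries a variance of order $g^2e\tau\sim X/L$.

The component $\phi_k(p)$ is the time Fourier transform of $\delta U$ at the frequency $pv_k$. It thus varies with $k$ on the scale $1/(|p|\tau)$. Under a displacement $(\delta x,\delta k)$, the mean square change of $\phi$ is at most of order
$$\frac XL\sum_{\text{octaves}}\min\{1,\ (p\,\delta x)^2+(p\tau\,\delta k)^2\}.\tag{A1}$$
Across one cell this is $O(X/L)$. The terms we have retained are of order $\dot X\sim g^2X\sqrt L$ and $\dot e\sim g^2X$.

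*a. Energy perturbation due to the phase.* Write the sum of $E_k(p)$ over a window as $a^\dagger Pa$. The perturbation $-i\phi a$ changes it by $-ia^\dagger[P,\phi]a$, whose variance is the squared Hilbert–Schmidt norm of the commutator. For a smooth window of width $w$, the matrix $P$ is a superposition of displacements with $\delta x\sim1/w$ and $\delta k\sim1/(w\tau)$. By Eq. (A1), the contribution to $e$ is $O[(b/w)^2X/L]$. Summed over octaves of $w$, this adds $O(g^2X/L)$ to $\dot X$.

*b. Remaining normal quartets.* These have $|p|$ and $|q|$ both above $b$ or both below it. Their golden-rule weight is of order
$$\frac{g^2}\tau\int dp\,dq\,\min\{\tau^2,(pq)^{-2}\}=O(g^2),$$
since the integral converges after both variables are scaled by $b$.

They act on the phase through $\phi_1+\phi_2-\phi_3-\phi_4$, which vanishes for a constant phase. By Eq. (A1), its mean square is $O(X/L)$ times a logarithm of the scaled variables, which does not spoil the convergence. Including their action on the rest of $\delta a$, these quartets add $O(g^2X/L+g^2e)$ to $\dot X$. This is a relative correction $O(1/L)$. They change $e$ only through the window boundaries, which matters only in the last $O(1)$ octaves, where $w\sim b$.

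*c. The commutator $[U,\phi]$.* The calculation of Sec. III B, with $E$ in place of $\delta E$, shows that the field $U$ produces a phase of variance $O(g^2\tau)$ per octave. Its gradients displace a packet by a fraction $O(\sqrt{g^2\tau})$ of a cell. By Eq. (A1), the resulting change of $\phi$ has mean square $O(g^2\tau X/L)$.

*d. Cross correlations.* Two wave numbers a distance $w$ apart share only the octaves with $|p|\tau<1/w$. Their phases have covariance $O[(X/L)(1+|\ln w|)]$. The logarithm is integrable against $d\sigma$, so the cross terms omitted in Sec. III C are of relative order $1/L$.

Collisions also correlate the $\delta E$ of different wave numbers, through a kernel spread over the whole band. In a window of width $w\ll1$ this is a small correction to Eq. (7), and it does not affect the coefficient of $L$.

*e. Coherent response.* The mean of $\delta E$ at given $\phi$ needs a separate check, because it adds coherently in $\delta U$. For $\delta U_k(p)=\omega_k\,h\,e^{-i\varpi t}$, Eq. (10) gives
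$$\langle\delta E_k(p)\rangle=-i\big[\phi_k(p)-\bar\phi_{k-p}(-p)\big]\simeq\frac{pv_k}{\varpi-pv_k}\,h\,e^{-i\varpi t}.$$
Its integral over $k$ is $O(h)$ when $\varpi/p$ stays away from $\pm1$. Here $\varpi/p$ is the group velocity of the phonon whose phase is being computed, so only the band edges, of negligible weight, are excluded.

The mean collision integral vanishes in equilibrium. It depends on a slowly varying phase only through the frequency shift $\delta U$, and so it adds a mean $\delta E$ of order $\Gamma\tau h$. When inserted in Eq. (9), which carries a factor $g$, both responses change $\delta U$ by a relative amount $O(g)$.

## Appendix B: Bounds on κ

Put $\theta_i=k_i/2$ and $s_i=\sin\theta_i$, so that $\omega_i=2s_i$.

*Upper bound.* As in Ref. [12],
$$F=4\cos^2\frac{\theta_1-\theta_3}2-4\cos^2\frac{\theta_1+\theta_3}2\,\sin^2\frac{\theta_1-\theta_3}2\ \ge\ 4\cos^4\frac{\theta_1-\theta_3}2 .$$
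Therefore
$$\rho(k_1)\le\int_0^\pi\frac{d\theta_3}{\cos^2[(\theta_1-\theta_3)/2]}=\frac8{\omega_1}.\tag{B1}$$

Next put $\chi=(\theta_1+\theta_2)/2$, $\alpha=(\theta_1-\theta_2)/2$ and $\beta=(\theta_3-\theta_4)/2$. An umklapp quartet has $(\theta_3+\theta_4)/2=\chi\mp\pi/2$, and its resonance condition is $\sin\chi\cos\alpha=|\cos\chi|\cos\beta$. Hence
$$\sum_i\cos k_i=4\cos2\chi\,(\cos^2\alpha-\cos^2\beta)=\frac{4\cos^22\chi\,\cos^2\beta}{\sin^2\chi}\ge0 .$$
Since $\omega^2=2-2\cos k$, this means $\sum_i\omega_i^2\le8$. The Cauchy–Schwarz inequality gives $(\sum_iX_i)^2\le8\sum_iX_i^2/\omega_i^2$. With Eq. (B1),
$$Q[X]\le8\int dk\,\frac{\rho X^2}{\omega^2}\le64\int dk\,\frac{X^2}{\omega^3}.$$
Thus $\kappa\le64$.

*Lower bound.* Take $X=s^4$, and let $I_n=\int_0^\pi\sin^n\theta\,d\theta$. We need
$$I_4=\frac{3\pi}8,\qquad I_5=\frac{16}{15},\qquad I_8=\frac{35\pi}{128},\qquad I_9=\frac{256}{315}.$$
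The denominator in Eq. (21) is $I_5/4$. Write $Q=\int dk_1d\sigma\,X_1(X_1+X_2+2X_3)$ and drop the positive term containing $X_2$:
$$Q\ge4\int_0^\pi\!\!\int_0^\pi\frac{s_1^8+2s_1^4s_3^4}{\sqrt F}\,d\theta_1d\theta_3 .$$
We apply Jensen's inequality to $F^{-1/2}$, separately for the two weights.

- The weight $s_1^8$ has mass $\pi I_8=2.6987$. The corresponding mean of $F$ is $\frac1{10}+\frac12+\frac{8I_9}{\pi I_8}=3.0091$.
- The weight $2s_1^4s_3^4$ has mass $2I_4^2=2.7758$. The corresponding mean of $F$ is $\frac13+4(I_5/I_4)^2=3.6124$.

Consequently $\kappa\ge15\,(1.5557+1.4604)>45.2$.

*The eigenfunction.* The operator in Eq. (21) is multiplication by $\omega^3\rho\le32$ plus an integral operator with a positive kernel. Reference [12] shows that the integral part of the linearized collision operator, multiplied by $\omega$ on both sides, is compact. Ours differs from it only by bounded factors and by the sign of the bounded kernel $\omega_1\omega_3/\sqrt F$, so it is compact too. Since $\kappa>32$, it lies above the essential spectrum. It is therefore an isolated eigenvalue, and by positivity it is simple, with $\psi>0$.

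*Estimate of $C_0$.* Using $s^4$ in place of $\psi$, and the same Jensen approximation, gives $\langle1/\omega\rangle=I_4/2I_5=0.552$ and $\langle\omega^2\rho\rangle\approx12.4$. With $\kappa\approx45.2$ these yield $C\approx3.4$ and $C_0\approx-1.1$, the estimates used in Sec. IV A.
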